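# Exponential changes of measure for stochastic PDEs without regularity of h

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pieper-Sethmacher, van der Meulen and van der Vaart showed that the exponential change of measure defined by a function $h$ adds the drift $Q\,D_x\log h$ to an SPDE with additive noise and Lipschitz drift. They require $h$ and $D_xh$ to be continuous and of polynomial growth. We remove these assumptions on $h$, including differentiability, and allow multiplicative noise and Borel drift. The added drift is always given by a contingent derivative of $\log h$. It has the classical form wherever $\log h$ has a derivative, a subgradient or a supergradient. As an application, we derive the bridge equation for nonlinear SPDEs without assuming regularity of the transition density. We also prove that the bridge and the guided process are equivalent on the closed time interval.

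## 1. Known results

Consider
$$dX=(AX+F(t,X))\,dt+\sqrt Q\,dW$$
with $F$ Lipschitz. Let $L$ be its space-time generator on $C_m$, the continuous functions of polynomial growth of order $m$. The main result of [1] (Theorems 3.2 and 3.5) assumes that $h>0$ and that:

1. $h\in\operatorname{dom}_m(L)$ and $Lh/h\in C_m$;
2. $h$ is Fréchet differentiable in $x$, with $D_xh\in C_m$;
3. the following process is a martingale:
$$E^h_t=\frac{h(t,X_t)}{h(0,X_0)}\exp\Big(-\int_0^t\frac{Lh}{h}(s,X_s)\,ds\Big).\tag{1}$$

It concludes that the change of measure with density $E^h$ adds the drift $QD_x\log h$. The later papers [2, 3] also assume a Fréchet derivative of polynomial growth.

The underlying problem is to identify the martingale part of $u(t,X_t)$. The strongest results I know are these.

- For $u\in C^{0,1}$, there are weak Dirichlet chain rules [4, 5]. For mild solutions they require $D_xu$ to be continuous with values in $D(A^*)$ [6].
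- Fuhrman and Tessitore treat Gâteaux differentiable $u$ under continuity and growth conditions [7]. For locally Lipschitz $u$ and Lipschitz coefficients, they construct a generalized gradient, defined through covariation [8].
- In finite dimensions, there are results for convex functions (Bouleau; see [9]) and for Lipschitz functions of one variable [10]. For uniformly elliptic diffusions, a Sobolev-type gradient is available (Chitashvili–Mania; see [11]).

Concerning bridges, the linear case is treated in [12], and conditioned processes are studied by control methods in [13]. Differentiability of the nonlinear transition density is an unverified hypothesis in [1, Assumption 4.3], and [2] reports that no such result is known. Differentiability of $h$ is obtained in [3] for a particular diagonal model with bounded differentiable drift.

Equivalence of the bridge and the guided process up to the terminal time is announced in [1, Remark 4.11]. It is proved in [2] for finite-rank linear observations and bounded $F$, under a covariance rate condition and two-sided density bounds.

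## 2. Results

### 2.1 The change of measure

Let $H,U$ be separable Hilbert spaces, and let $A$ generate a $C_0$-semigroup $(S_t)$ on $H$. Let $W$ be a cylindrical Wiener process on $U$, for a filtration satisfying the usual conditions. Write $W(v)$ for its component along $v\in U$, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\mathcal E(M)=\exp(M-\frac12[M])$.

Let $X$ be any continuous adapted mild solution, on $[0,T)$ with $T\le\infty$, of
$$dX=(AX+F(t,X))\,dt+B(t,X)\,dW.\tag{2}$$

**Assumption (H).** We have $B=B_0+B_1$, where:

- $B_0(t,x)\in L(U,H)$ is strongly Borel, $\|B_0(t,x)\|\le c(1+|x|)$, and for some $k\in L^2_{\rm loc}[0,\infty)$,
$$\|S_rB_0(t,x)\|_2\le k(r)(1+|x|),\qquad \|S_r(B_0(t,x)-B_0(t,x'))\|_2\le k(r)|x-x'|;$$
- $F$ and the Hilbert–Schmidt valued map $B_1$ are Borel, and
$$\int_0^t\big(|F(s,X_s)|+\|B_1(s,X_s)\|_2^2\big)\,ds<\infty\quad\text{a.s. for every }t<T.$$

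Uniqueness, nondegeneracy and the Markov property are not assumed.

Call a Borel function $h:[0,T)\times H\to(0,\infty)$ **admissible** if $\log h(t,X_t)$ has a modification $Y$ that is a continuous semimartingale. Write $Y=Y_0+M+V$, with $M$ the local martingale part, and define $E^h=\mathcal E(M)$.

Every positive $h\in\operatorname{dom}_m(L)$ is admissible, by Dynkin's formula. For such $h$, Itô's formula for $e^Y$ gives $V+\frac12[M]=\int (Lh/h)(s,X_s)\,ds$. Hence $E^h$ agrees with (1).

For $u:H\to\mathbb R$, the **contingent derivative** $D^cu(x;w)$ is the set of all real limits
$$\lim_n\frac{u(x+r_nw_n)-u(x)}{r_n},\qquad r_n\downarrow0,\quad w_n\to w.$$
A vector $p$ is a (Hadamard) **subgradient** of $u$ at $x$ if
$$\liminf_{r\downarrow0,\ w'\to w}\frac{u(x+rw')-u(x)}r\ge\langle p,w\rangle\quad\text{for all }w\in H.$$
It is a **supergradient** if $-p$ is a subgradient of $-u$. A Fréchet derivative at the single point $x$ is both. So is a Gâteaux derivative of a locally Lipschitz function.

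**Theorem 1.** *Assume (H), let $h$ be admissible, and put $u_t=\log h(t,\cdot)$. There is a predictable $U$-valued process $\gamma$, with locally square integrable paths, having the following properties.*

**(a)** *Let $T'<T$, and suppose that $\mathbb P^h=E^h_{T'}\mathbb P$ is a probability measure. Then $W^h=W-\int_0^\cdot\gamma_s\,ds$ is a cylindrical $\mathbb P^h$-Wiener process on $[0,T']$, and $X$ is a mild solution of*
$$dX=(AX+F(t,X)+B(t,X)\gamma_t)\,dt+B(t,X)\,dW^h.$$

**(b)** *For almost every $t$, almost surely,*
$$\langle\gamma_t,v\rangle\in D^cu_t\big(X_t;B(t,X_t)v\big)\quad\text{for all }v\in U.$$

**(c)** *For almost every $t$, almost surely, $\gamma_t=B(t,X_t)^*p$ for every subgradient or supergradient $p$ of $u_t$ at $X_t$. In particular, the added drift is $BB^*D_x\log h$ on the event that $h(t,\cdot)$ is Fréchet differentiable at $X_t$.*

**(d)** *Suppose further that we work on Wiener space with the filtration of $W$, that $X_0$ is deterministic, that $B_1=0$, and that $F$ is Lipschitz and of linear growth in $x$, uniformly in $t$. Then there is a Borel function $g$ such that $\gamma_t=g(t,X_t)$ almost everywhere and*
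$$E^h=\mathcal E\Big(\int\langle g(t,X_t),dW_t\rangle\Big).$$
*Let $v$ be a unit vector, and let $X^\varepsilon_t$ be the value at time $t$ of the solution driven by $W+\varepsilon^{-1/2}v\int_0^\cdot1_{[t-\varepsilon,t]}(r)\,dr$. For almost every $t$, in probability as $\varepsilon\downarrow0$,*
$$\frac{X^\varepsilon_t-X_t}{\sqrt\varepsilon}\to B(t,X_t)v,\qquad \frac{u_t(X^\varepsilon_t)-u_t(X_t)}{\sqrt\varepsilon}\to\langle g(t,X_t),v\rangle.\tag{3}$$

Taking $B=B_0=\sqrt Q$ recovers the theorem of [1]. In that setting, hypothesis 2 and the condition $Lh/h\in C_m$ can be deleted, and the drift is then determined by (3). Hypothesis 3 only says that $\mathbb P^h$ is a probability measure.

Part (a) is Girsanov's theorem, and the existence of a feedback form in (d) follows a classical pattern [14]. The new content is the identification of the drift in (b), (c) and (3), for Borel $h$. Part (b) is related to tangency conditions for invariant closed sets (see [15]), but the set here is the graph of an arbitrary Borel function.

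### 2.2 Bridges

**Assumption (B).** The horizon $T$ is finite, $X_0=x_0$, and $B\in L(U,H)$ is constant. With $Q=BB^*$ and $Q_r=\int_0^rS_sQS_s^*\,ds$:

- each $Q_r$ has finite trace, and the stochastic convolution has continuous paths;
- $\operatorname{im}S_r\subset\operatorname{im}Q_r^{1/2}$ for all $r>0$;
- $F=BG$, where $G$ is Borel, and is Lipschitz and of linear growth in $x$, uniformly in $t$.

The second condition is the strong Feller assumption of [1, §4]. When $Q$ is boundedly invertible, the third is exactly the assumption made on $F$ in [1].

Let $\Lambda$ be any Borel map from $H$ to a Polish space, for example the identity. Let $\lambda$ be the law of $\Lambda(X_T)$. Let $P^y$ be the conditional law of $X$ on $C([0,T];H)$ given $\Lambda(X_T)=y$. Write $X^{t,x}$ for the solution started from $x$ at time $t$.

**Theorem 2.** *Assume (B). There is a jointly Borel function $h_y(t,x)$ such that, for all $t<T$ and $x\in H$, the map $y\mapsto h_y(t,x)$ is a $\lambda$-density of $\Lambda(X_T^{t,x})$. Let $\tilde h,\tilde\lambda$ be the same objects for $G=0$. Then $\tilde\lambda\sim\lambda$, and the following hold for $\lambda$-almost every $y$.*

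**(a)** *For every $t<T$, the function $h_y(t,\cdot)$ is positive, finite and Fréchet differentiable on all of $H$.*

**(b)** *$P^y$ is the law of a weak solution on $[0,T)$ of the bridge equation*
$$dX=(AX+F(t,X)+QD_x\log h_y(t,X))\,dt+B\,dW.$$

**(c)** *The guided equation*
$$dX=(AX+F(t,X)+QD_x\log\tilde h_y(t,X))\,dt+B\,dW$$
*has a weak solution from $x_0$ that extends continuously to $T$ and satisfies $\Lambda(X_T)=y$. Its law $P^{\circ,y}$ is equivalent to $P^y$ on $C([0,T];H)$, with*
$$\frac{dP^y}{dP^{\circ,y}}=\frac{d\tilde\lambda}{d\lambda}(y)\,\exp\Big(\lim_{t\uparrow T}\int_0^t\langle F(s,X_s),D_x\log\tilde h_y(s,X_s)\rangle\,ds\Big).$$
*The limit exists and is finite almost surely.*

*Both solutions are unique in law among continuous solutions from $x_0$ along which $B^*D_x\log h_y$, respectively $B^*D_x\log\tilde h_y$, is almost surely locally square integrable on $[0,T)$.*

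For $\Lambda=\mathrm{id}$, $\tilde h_y$ is the Ornstein–Uhlenbeck transition density, up to a factor depending only on $y$. Thus, under (B), part (c) proves the statement announced in [1, Remark 4.11], without the commutativity assumption made there. Section 5 shows that $h_y$ need not have polynomial growth, so the theorem of [1] cannot replace Theorem 1 here.

## 3. Proof of Theorem 1

We show that $(X_t,Y_t)$ is, to first order, an affine function of one short Gaussian increment. Shifting that increment then produces a tangent vector to the graph of $u_t$.

The Kunita–Watanabe decomposition gives
$$M=\int\langle\gamma,dW\rangle+N,\qquad [N,W(v)]=0\quad\text{for all }v,$$
where $N$ is a continuous local martingale. This defines $\gamma$. Since $[M,W(v)]=\int\langle\gamma,v\rangle\,dt$, the theorems of Girsanov and Lévy show that $W^h$ is a cylindrical Wiener process under $\mathbb P^h$. Substituting $dW=dW^h+\gamma\,dt$ in the mild form of (2) proves (a).

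### 3.1 Two tools

**Lemma 3.** *Let $\xi_\varepsilon$ be standard normal and independent of a random element $\Theta_\varepsilon$. Let $f_\varepsilon$ be measurable. If $f_\varepsilon(\Theta_\varepsilon,\xi_\varepsilon)\to0$ in probability, then $f_\varepsilon(\Theta_\varepsilon,\xi_\varepsilon+1)\to0$ in probability.*

*Proof.* For every measurable set $\Gamma$, the Cauchy–Schwarz inequality gives
$$\mathbb P((\Theta,\xi+1)\in\Gamma)=\mathbb E\big[e^{\xi-1/2};(\Theta,\xi)\in\Gamma\big]\le e^{1/2}\,\mathbb P((\Theta,\xi)\in\Gamma)^{1/2}.\qquad\square$$

We may adjoin an independent real Brownian motion $\beta''$ to the stochastic basis. This changes neither the decompositions above nor assertion (b).

**Proposition 4.** *Fix a unit vector $v\in U$ and put $\beta=W(v)$. For almost every $t$, the following holds with $\xi_\varepsilon=(\beta_t-\beta_{t-\varepsilon})/\sqrt\varepsilon$. There are random variables $\hat X_\varepsilon,\hat Y_\varepsilon,\bar a_\varepsilon,\bar z_\varepsilon$, jointly independent of $\xi_\varepsilon$, such that*
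$$X_t=\hat X_\varepsilon+\sqrt\varepsilon\,\xi_\varepsilon\bar a_\varepsilon+o_P(\sqrt\varepsilon),\qquad Y_t=\hat Y_\varepsilon+\sqrt\varepsilon\,\xi_\varepsilon\bar z_\varepsilon+o_P(\sqrt\varepsilon),\tag{4}$$
*and $\bar a_\varepsilon\to B(t,X_t)v$, $\bar z_\varepsilon\to\langle\gamma_t,v\rangle$ almost surely.*

*Proof.* A Hilbert-valued continuous local martingale $m$ starting at zero satisfies
$$\mathbb P(|m_t|>a)\le b/a^2+\mathbb P([m]_t>b).$$
So a stochastic integral whose quadratic variation is $o_P(\varepsilon)$ is itself $o_P(\sqrt\varepsilon)$. We use this repeatedly.

*Step 1: the orthogonal martingale.* Put $K_t=t+[N]_t$, and write $dt=\alpha_t\,dK_t$ with $\alpha$ predictable and $[0,1]$-valued. Define
$$\Sigma=\{0<\alpha<1\},\qquad \zeta=1_\Sigma\sqrt{(1-\alpha)/\alpha},\qquad \beta'=\int1_\Sigma\,\zeta^{-1}dN+\int1_{\Sigma^c}\,d\beta''.$$
By Lévy's theorem, $(W,\beta')$ is a cylindrical Wiener process on $U\oplus\mathbb R$. Moreover,
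$$N=\int\zeta\,d\beta'+N^0,\qquad N^0=\int1_{\{\alpha=0\}}\,dN,$$
and $d[N^0]$ is singular with respect to Lebesgue measure.

*Step 2: the choice of $t$.* Write $a_r=B(r,X_r)v$, $C_r=B_1(r,X_r)$ and $F_r=F(r,X_r)$. By Lebesgue's differentiation theorem and Fubini's theorem, almost every $t>0$ has the following properties almost surely:

- $t$ is an $L^2$-Lebesgue point of $a$, $C$, $\gamma$ and $\zeta$, and a Lebesgue point of $|F|$;
- $V$ has a finite derivative at $t$, and $[N^0]$ has derivative zero at $t$.

Fix such a $t$ and put $s=t-\varepsilon$. For $\varphi\in\{a,C,\gamma,\zeta\}$, let $\bar\varphi=\varepsilon^{-1}\int_{s-\varepsilon}^s\varphi_r\,dr$. This variable is $\mathcal F_s$-measurable. Almost surely, using the Hilbert–Schmidt norm for $C$,
$$\bar\varphi\to\varphi_t,\qquad\int_s^t|\varphi_r-\bar\varphi|^2dr=o(\varepsilon).\tag{5}$$

Let $\Pi$ be the orthogonal projection onto $v^\perp$. Let $\mathcal H_\varepsilon$ be the completed $\sigma$-field generated by $\mathcal F_s$ and the increments of $\Pi W$ and $\beta'$ on $[s,t]$. It is independent of $\xi_\varepsilon$. All four variables that we construct will be $\mathcal H_\varepsilon$-measurable.

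*Step 3: expansion of $Y$.* Set
$$\hat Y_\varepsilon=Y_s+\int_s^t\langle\Pi\bar\gamma,dW\rangle+\bar\zeta(\beta'_t-\beta'_s),\qquad\bar z_\varepsilon=\langle\bar\gamma,v\rangle.$$
The remainder in (4) equals
$$\int_s^t\langle\gamma-\bar\gamma,dW\rangle+\int_s^t(\zeta-\bar\zeta)\,d\beta'+(N^0_t-N^0_s)+(V_t-V_s).$$
Each term is $o_P(\sqrt\varepsilon)$ by Step 2.

*Step 4: expansion of $X$.* Let $\tilde X$ solve
$$\tilde X_r=S_{r-s}X_s+\int_s^rS_{r-q}B_0(q,\tilde X_q)\Pi\,dW_q,\qquad s\le r\le t.$$
Picard iteration on each event $\{|X_s|\le n\}$ gives an adapted, $\mathcal H_\varepsilon$-measurable solution with $\sup_r\mathbb E[|\tilde X_r|^2;|X_s|\le n]<\infty$. We have $X_r-\tilde X_r=R_r+\Delta_r$, where
$$R_r=\int_s^rS_{r-q}F_q\,dq+\int_s^rS_{r-q}C_q\Pi\,dW_q+\int_s^rS_{r-q}a_q\,d\beta_q,$$
$$\Delta_r=\int_s^rS_{r-q}\big(B_0(q,X_q)-B_0(q,\tilde X_q)\big)\Pi\,dW_q.$$

We claim that $\Delta_t=o_P(\sqrt\varepsilon)$. Let $\tau$ be the first time $r\ge s$ at which
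$$|X_r|\ge n\quad\text{or}\quad\int_s^r\big(|F_q|+\|C_q\|_2^2+|a_q|^2\big)\,dq\ge n\varepsilon.$$
By Step 2 and continuity of $X$, we have $\lim_n\limsup_{\varepsilon\downarrow0}\mathbb P(\tau\le t)=0$. Put
$$\Phi=\sup_{s\le r\le t}\mathbb E\big[|X_r-\tilde X_r|^2;r<\tau\big]<\infty,\qquad\kappa_\varepsilon=\int_0^\varepsilon k(r)^2dr.$$
The Itô isometry, applied to the integrands cut off at $\tau$, gives
$$\mathbb E[|R_r|^2;r<\tau]\le c_n\varepsilon,\qquad\mathbb E[|\Delta_r|^2;r<\tau]\le\kappa_\varepsilon\Phi.$$
Thus $\Phi\le2c_n\varepsilon+2\kappa_\varepsilon\Phi$, and so $\Phi\le4c_n\varepsilon$ for small $\varepsilon$. It follows that $\mathbb E[|\Delta_t|^2;t<\tau]=o(\varepsilon)$, which proves the claim.

It remains to expand $R_t$. Its first integral is almost surely $O(\varepsilon)$. By (5), replacing $C_q$ with $\bar C$ in the second integral costs $o_P(\sqrt\varepsilon)$. For the third, note that
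$$|S_{t-q}a_q-\bar a|\le c|a_q-a_t|+|S_{t-q}a_t-a_t|+|a_t-\bar a|.$$
Step 2 and strong continuity of the semigroup give $\int_s^t|S_{t-q}a_q-\bar a|^2dq=o(\varepsilon)$ almost surely. So the third integral is $\bar a(\beta_t-\beta_s)+o_P(\sqrt\varepsilon)$. This proves (4), with
$$\bar a_\varepsilon=\bar a,\qquad\hat X_\varepsilon=\tilde X_t+\int_s^tS_{t-q}\bar C\Pi\,dW_q.\qquad\square$$

### 3.2 Proof of (b) and (c)

Fix $v$ and $t$ as in Proposition 4. Let $d$ be the distance in $H\times\mathbb R$ to the graph of $u_t$. It is $1$-Lipschitz, however irregular $u_t$ may be. Put
$$\Xi=(X_t,Y_t),\quad\hat\Xi_\varepsilon=(\hat X_\varepsilon,\hat Y_\varepsilon),\quad b_\varepsilon=(\bar a_\varepsilon,\bar z_\varepsilon),\quad b(v)=\big(B(t,X_t)v,\langle\gamma_t,v\rangle\big).$$
Since $d(\Xi)=0$ almost surely, (4) gives
$$d(\hat\Xi_\varepsilon+\sqrt\varepsilon\,\xi_\varepsilon b_\varepsilon)=o_P(\sqrt\varepsilon).$$
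By Lemma 3, this remains true with $\xi_\varepsilon+1$ in place of $\xi_\varepsilon$. Using (4) again, together with $b_\varepsilon\to b(v)$, we obtain
$$d(\Xi+\sqrt\varepsilon\,b(v))=o_P(\sqrt\varepsilon).$$
Passing to an almost surely convergent subsequence shows that $b(v)$ belongs almost surely to
$$\mathcal T=\Big\{b:\liminf_{r\downarrow0}d(\Xi+rb)/r=0\Big\}.$$

The set $\mathcal T$ is a closed cone. It consists exactly of the pairs $(w,z)$ with $z\in D^cu_t(X_t;w)$. Apply the argument to a countable dense set of unit vectors. Since $v\mapsto b(v)$ is linear and continuous, (b) follows.

If $p$ is a subgradient of $u_t$ at $X_t$, then (b) gives $\langle\gamma_t,v\rangle\ge\langle p,B(t,X_t)v\rangle$ for all $v$. Replacing $v$ with $-v$ gives equality. Supergradients are treated in the same way. This proves (c).

### 3.3 Proof of (d)

By martingale representation, $N=0$. Hence $E^h=\mathcal E(\int\langle\gamma,dW\rangle)$, and $\beta'$ is not needed in Proposition 4.

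Let $\vartheta_\varepsilon$ be the shift of Wiener space described in (d). It leaves $\mathcal H_\varepsilon$-measurable variables almost surely unchanged. It sends $\xi_\varepsilon$ to $\xi_\varepsilon+1$ and $X_t$ to $X_t^\varepsilon$. Its Cameron–Martin density is $e^{\xi_\varepsilon-1/2}$, so it preserves $o_P$ terms, as in Lemma 3. Compose (4) with $\vartheta_\varepsilon$ and subtract (4). This yields (3), with $\gamma_t$ in place of $g(t,X_t)$.

It remains to construct $g$. Let $(e_j)$ be an orthonormal basis of $U$. For almost every $t$, the variable $\langle\gamma_t,e_j\rangle$ is almost surely the right derivative of $[Y,W(e_j)]$ at $t$. The increments of this bracket after $t$ are limits in probability of sums formed from $u_r(X_r)$ and $W_r-W_t$, with $r\ge t$. By the flow property,
$$\eta_t:=\arctan\langle\gamma_t,e_j\rangle$$
is therefore almost surely a function of $X_t$ and the increments of $W$ after $t$. It is also $\mathcal F_t$-measurable. Conditioning on $\mathcal F_t$ shows that $\eta_t=\mathbb E[\eta_t\mid X_t]$.

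Choose a Borel function $f_j$ such that $f_j(t,X_t)$ is the conditional expectation of $\eta$ given $(t,X_t)$ under $e^{-t}dt\otimes\mathbb P$. Test against $1_I(t)1_\Gamma(X_t)$, with $I$ Borel and $\Gamma$ in a countable generating algebra. This gives $f_j(t,X_t)=\mathbb E[\eta_t\mid X_t]=\eta_t$ almost surely, for almost every $t$. Set $g=\sum_j\tan(f_j)e_j$ where this series is defined and converges, and $g=0$ elsewhere. $\square$

## 4. Proof of Theorem 2

We work in the filtration of $W$. Let $P_{t,s}$ be the transition kernels of $X$, let $\mu_s$ be the law of $X_s$, and let $Z$ be the solution for $G=0$. We use the following facts.

**(F1)** If $\psi$ is progressive and $\mathbb E\exp(\delta\sup_{t\le T}|\psi_t|^2)<\infty$ for some $\delta>0$, then $\mathcal E(\int\langle\psi,dW\rangle)$ is a martingale on $[0,T]$. This is Novikov's criterion on short intervals.

**(F2)** By Fernique's theorem and Gronwall's lemma, $\sup_t|Z_t|^2$ and $\sup_t|X_t|^2$ have an exponential moment. By (F1) and Girsanov's theorem, $P_{t,s}(x,\cdot)\sim\mathcal N(S_{s-t}x,Q_{s-t})$.

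**(F3)** These Gaussian measures are nondegenerate. Indeed, $Q_ra=0$ implies $Q_{r'}a=0$ for $0<r'\le r$. Then $a\perp\operatorname{im}S_{r'}$, and letting $r'\downarrow0$ gives $a=0$.

**(F4)** A Lipschitz map between separable Hilbert spaces is Gâteaux differentiable almost everywhere with respect to every nondegenerate Gaussian measure [16]. At such a point, its difference quotients converge uniformly over compact sets of directions, by the Lipschitz bound.

### 4.1 A smoothing lemma

The first part of the next lemma is the standard coupling by change of measure [17].

**Lemma 5.** *Fix $0\le t<s\le T$.*

*(i) The measures $P_{t,s}(x,\cdot)$ are mutually equivalent. There is $c=c(t,s)$ such that, for all $q>1$,*
$$\int\Big(\frac{dP_{t,s}(x',\cdot)}{dP_{t,s}(x,\cdot)}\Big)^q dP_{t,s}(x,\cdot)\le e^{cq(q-1)|x-x'|^2}.$$

*(ii) If $f\in L^q(P_{t,s}(x_*,\cdot))$ for some $q>1$ and some $x_*$, then $P_{t,s}f$ is finite and Fréchet differentiable on $H$.*

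*Proof.* The range condition in (B) is equivalent to null controllability [18, Appendix B]. Thus there is a bounded linear map $z\mapsto w^z\in L^2(t,s;U)$ such that
$$\phi_r^z=S_{r-t}z-\int_t^rS_{r-r'}Bw^z_{r'}\,dr'$$
satisfies $\phi_s^z=0$. Write $X=X^{t,x}$, and set
$$\theta^z_r=w^z_r+G(r,X_r+\phi^z_r)-G(r,X_r),\qquad\mathcal E^z=\mathcal E\Big(\int_t^\cdot\langle\theta^z,dW\rangle\Big).$$
We have the deterministic bound $\int_t^s|\theta^z_r|^2dr\le2c|z|^2$. The process $X+\phi^z$ solves (2) from $x+z$ with noise $W-\int\theta^z dr$, and it equals $X_s$ at time $s$. By Girsanov's theorem,
$$P_{t,s}f(x+z)=\mathbb E[f(X_s)\mathcal E^z_s].\tag{6}$$
Since $\mathcal E_s^z>0$ and $\mathbb E(\mathcal E^z_s)^q\le e^{cq(q-1)|z|^2}$, conditional Jensen's inequality proves (i).

For (ii), fix $1<p<q$, with conjugate exponent $p'$. By (i) and Hölder's inequality, $f\in L^p(P_{t,s}(x,\cdot))$ for every $x$. Two applications of the Burkholder–Davis–Gundy inequality give, as $z\to0$,
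$$\mathcal E^z_s-1-\int_t^s\langle\theta^z,dW\rangle=\int_t^s(\mathcal E_r^z-1)\langle\theta^z_r,dW_r\rangle=O(|z|^2)\quad\text{in }L^{p'}.$$

For $r>t$, the linear map $z\mapsto\phi_r^z$ is compact. Indeed, $S_{r-t}$ factors boundedly through the compact operator $Q_{r-t}^{1/2}$, and the control-to-state operator $\mathcal L$ satisfies $\mathcal L\mathcal L^*=Q_{r-t}$. By (F2)–(F4), for each $r>t$, almost surely,
$$\sup_{0<|z|\le\delta}\frac{|G(r,X_r+\phi^z_r)-G(r,X_r)-DG(r,X_r)\phi^z_r|}{|z|}\to0\qquad(\delta\downarrow0).$$
These suprema are bounded by a constant. Dominated convergence and the Burkholder–Davis–Gundy inequality therefore give
$$\mathcal E^z_s=1+\int_t^s\langle w^z_r+DG(r,X_r)\phi^z_r,dW_r\rangle+o(|z|)\quad\text{in }L^{p'}.$$
The stochastic integral is a bounded linear function of $z$ with values in $L^{p'}$. Inserting this expansion in (6) proves (ii). $\square$

### 4.2 The density and the bridge equation

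For $t<s$, the measure $\mu_s=\int P_{t,s}(x,\cdot)\,\mu_t(dx)$ is equivalent to every $P_{t,s}(x,\cdot)$. In particular, for each $s<T$, the variable $\Lambda(X_T^{s,x})$ has a $\lambda$-density $f_s(x,y)\in(0,\infty)$. We choose it Borel in $(x,y)$.

For almost every $y$, we have $\int f_s(x',y)\,\mu_s(dx')=1$. Jensen's inequality then gives $\int f_s(x',y)^{1-q}\mu_s(dx')\ge1$ for $q>1$. The bound in Lemma 5(i) passes to image measures, again by Jensen's inequality. Consequently,
$$\begin{aligned}\iint f_s^q\,d\lambda\,d\mu_s&\le\iiint f_s(x,y)^qf_s(x',y)^{1-q}\,\lambda(dy)\,\mu_s(dx)\,\mu_s(dx')\\&\le\iint e^{cq(q-1)|x-x'|^2}\mu_s(dx)\,\mu_s(dx').\end{aligned}\tag{7}$$
By (F2), this is finite for some $q=q(s)>1$.

Choose $0=s_0<s_1<\cdots$ increasing to $T$, and define
$$h_y(t,x)=\int f_{s_n}(x',y)\,P_{t,s_n}(x,dx'),\qquad s_{n-1}\le t<s_n.$$
By the Chapman–Kolmogorov equation, this is a density of $\Lambda(X_T^{t,x})$. By (7) and Fubini's theorem, for almost every $y$ and all $n\ge1$,
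$$f_{s_n}(\cdot,y)\in L^{q(s_n)}(\mu_{s_n}),\qquad h_y(s_n,\cdot)=f_{s_n}(\cdot,y)\quad\mu_{s_n}\text{-a.e.},\qquad h_y(0,x_0)=1.$$

Fix such a $y$. For each $t<s_n$, the first property implies that $f_{s_n}(\cdot,y)\in L^{q(s_n)}(P_{t,s_n}(x_*,\cdot))$ for some $x_*$. Lemma 5(ii) proves (a).

The other two properties show that $h_y(t,X_t)$ is a positive martingale with mean one. In the Brownian filtration, it has a continuous, strictly positive modification. Hence $h_y$ is admissible and $E^{h_y}_t=h_y(t,X_t)$.

Pass to the canonical path space of $(X,W)$, viewing $W$ as a sequence of real Brownian motions. Let $(\mathcal F_t^0)$ be the raw filtration. For $D\in\mathcal F^0_{s_n}$ and Borel $\Gamma$, the Markov property gives
$$\mathbb P\big(D\cap\{\Lambda(X_T)\in\Gamma\}\big)=\int_\Gamma\mathbb E[1_Dh_y(s_n,X_{s_n})]\,\lambda(dy).$$
Each $\mathcal F^0_{s_n}$ is countably generated. So, for almost every $y$,
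$$\mathbb P(\,\cdot\mid\Lambda(X_T)=y)=h_y(t,X_t)\,\mathbb P\quad\text{on }\mathcal F_t^0,\text{ for all }t<T.\tag{8}$$
Theorem 1(a) and (c) now prove (b). The derivation of (8) is unchanged if a further continuous adapted real process is included as a coordinate.

### 4.3 Equivalence up to time T

We disintegrate the Girsanov density over the linear bridges, an idea used in [12]. Put
$$I_t=\int_0^t\langle G(r,Z_r),dW_r\rangle,\qquad\rho=\exp\Big(I_T-\frac12\int_0^T|G(r,Z_r)|^2dr\Big).$$
Let $\mathsf R$ be the law of the continuous process $(Z,W,I)$ on $[0,T]$. Let $\mathsf R^y$ be its conditional law given $\Lambda(Z_T)=y$.

Under $\rho\mathsf R$, the coordinate $Z$ has the law of $X$. Hence $\lambda\sim\tilde\lambda$; write $\chi=d\lambda/d\tilde\lambda$. By Bayes' formula, for almost every $y$,
$$P^y\text{ is the law of }Z\text{ under }\chi(y)^{-1}\rho\,\mathsf R^y.\tag{9}$$
For almost every $y$, we also have $\Lambda(Z_T)=y$ $\mathsf R^y$-almost surely. Disintegrating (F2) gives, for some $\delta>0$ and almost every $y$,
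$$\mathbb E^{\mathsf R^y}\exp\Big(\delta\sup_{t\le T}|Z_t|^2\Big)<\infty.\tag{10}$$

Apply Section 4.2 to the linear equation, with $I$ as an extra coordinate. Put $\tilde g_t=B^*D_x\log\tilde h_y(t,Z_t)$. Under $\mathsf R^y$, the process $W^y=W-\int\tilde g\,dt$ is a cylindrical Wiener process on $[0,T)$. It extends to one on $[0,T]$, since each coordinate is a martingale bounded in $L^2$. The process
$$J_t=\int_0^t\langle G(r,Z_r),dW_r^y\rangle$$
is continuous on $[0,T]$, because its integrand is pathwise bounded.

For $t<T$, the measures $\mathsf R^y$ and $\mathsf R$ are equivalent on $\mathcal F^0_t$, by (8). Therefore
$$I_t-J_t=\int_0^t\langle G(r,Z_r),\tilde g_r\rangle\,dr=\int_0^t\langle F(r,Z_r),D_x\log\tilde h_y(r,Z_r)\rangle\,dr.$$
The left side is continuous on $[0,T]$. So the right side has a finite limit $\Psi(Z)$ as $t\uparrow T$, and
$$\rho=e^{\Psi(Z)}\,\mathcal E(J)_T\qquad\mathsf R^y\text{-a.s.}$$

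By (10) and (F1), $\mathsf R^\circ=\mathcal E(J)_T\mathsf R^y$ is a probability measure equivalent to $\mathsf R^y$. By Girsanov's theorem, $Z$ solves the guided equation under $\mathsf R^\circ$. By equivalence, $\Lambda(Z_T)=y$ $\mathsf R^\circ$-almost surely. Finally, the measure in (9) equals $\chi(y)^{-1}e^{\Psi(Z)}\mathsf R^\circ$. This density is positive and depends only on $Z$, which proves (c).

### 4.4 Uniqueness

Both equations have the form $dX=(AX+Bb(t,X))\,dt+B\,dW'$, with $b$ Borel. Consider a solution in the stated class under a measure $\mathbb P'$, and fix $T'<T$. Let $\tau_n(X)$ be the first time at which $\int_0^t|b(r,X_r)|^2dr$ reaches $n$.

Novikov's criterion allows us to remove the drift $b1_{[0,\tau_n]}$ by a change of measure. Under the new measure, $X$ agrees with an Ornstein–Uhlenbeck process up to $\tau_n$. Thus, for Borel $\Gamma\subset C([0,T'];H)$,
$$\mathbb P'(X\in\Gamma,\ \tau_n>T')=\mathbb E\Big[1_{\{Z\in\Gamma,\ \tau_n(Z)>T'\}}\,\mathcal E\Big(\int_0^{\cdot\wedge\tau_n(Z)}\langle b(r,Z_r),dW_r\rangle\Big)_{T'}\Big].$$
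The right side does not depend on the chosen solution. Letting $n\to\infty$ proves uniqueness in law. $\square$

## 5. Two examples

**Polynomial growth fails even for a linear bridge.** Take $H=U=\ell^2$, $F=0$, $x_0=0$, $\Lambda=\mathrm{id}$, and
$$Ae_k=-k^{2/3}e_k,\qquad Be_k=k^{-1/2}e_k.$$
The eigenvalues of $A$ grow like those of the Laplacian in dimension three. The eigenvalues of $Q_r$ are $\frac12k^{-5/3}(1-e^{-2rk^{2/3}})$, so the trace and range conditions hold. Also $\int_0^1r^{-1/2}\|S_rB\|_2^2\,dr<\infty$, which gives continuous paths by the factorization method [18]. Thus (B) holds, as do the assumptions on the equation in [1, §4].

Let $\sigma_k^2$ be the eigenvalues of $Q_T$. For almost every $y$, the Cameron–Martin formula gives
$$\log h_y(0,x)=\sum_k\sigma_k^{-2}\Big(y_k(S_Tx)_k-\tfrac12(S_Tx)_k^2\Big)$$
for all finitely supported $x$: first for rational $x$, and then by continuity. Put $x^{(n)}=\sum_{k\le n}e^{Tk^{2/3}}y_ke_k$. Under $\lambda$, the variables $y_k/\sigma_k$ are independent standard normals. By the strong law of large numbers,
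$$\log h_y(0,x^{(n)})=\frac12\sum_{k\le n}\frac{y_k^2}{\sigma_k^2}\sim\frac n2,\qquad\text{whereas}\qquad\log|x^{(n)}|\le Tn^{2/3}+\log|y|.$$
So, for almost every $y$, the function $h_y$ belongs to no space $C_m$. The theorem of [1] does not apply to this bridge, while Theorems 1 and 2 do. The example also shows that the boundedness of $\tilde h$ asserted in the proof of [1, Proposition 4.9] can fail.

**The directions in Theorem 1(b) must be allowed to vary.** Let $H=L^2(0,\infty)$, let $S_t$ be the right shift, and let $U=\mathbb R$. Take $Bv=v1_{(0,1)}$, $F=0$, $X_0=0$ and $T=1$. Then $X_t(r)=W_{t+1-r}$ for $1<r<1+t$.

Define $\ell(x)=\lim_n n\int_1^{1+1/n}x(r)\,dr$ when this limit exists and is finite, and $\ell(x)=0$ otherwise. For $h(t,x)=e^{\ell(x)-t/2}$, we have $h(t,X_t)=e^{W_t-t/2}$, so $\gamma\equiv1$. However, $h(t,x+Bv)=h(t,x)$ for all $x$ and $v$. The straight-line derivative along the noise therefore exists everywhere and vanishes. It does not give the drift, so it cannot replace the contingent derivative in Theorem 1.
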